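# Bounded multipliers and uniqueness of SRB measures on networks of piecewise hyperbolic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that piecewise hyperbolic maps, coupled along an arbitrary graph with strengths $J_{pq}$, have a unique regular invariant measure, physical and exponentially mixing, if $\sup_p\sum_qJ_{pq}^\gamma$ is small, where $\gamma>0$ depends only on the local map. The statement is false for $\gamma=1$.

## 1. Introduction

A coupled map network is a dynamical system on $M^V$, with $V$ a finite or countable set of sites, in which each coordinate follows a chaotic map $\tau$ of $M$ while site $q$ perturbs site $p$ by at most $J_{pq}$. The basic question is whether weak coupling leaves a single statistical state. For Gibbs fields, Dobrushin [Do] proved that it does, on any graph, if $\sup_p\sum_qJ_{pq}$ is small. In the present work we look for the analogue of his theorem when $\tau$ has singularities.

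For smooth $\tau$, uniqueness is obtained from symbolic dynamics or cluster expansions [BS, PS, BK], and Rugh [Ru] treated very general summable couplings of analytic circle maps. These results do not cover tent maps or Lozi maps. For piecewise expanding interval maps, the known results are of two kinds.

In the first, due to Keller and Künzle [KK, Ke2], the coupling may be non-local, and only the total influence on each site must be small. The conclusion is the *existence* of an invariant measure of bounded variation.

In the second, due to Keller and Liverani [KL1, KL2], the conclusion is *uniqueness* and exponential mixing, for short-range couplings on $\mathbb Z^D$. Their proof splits a local perturbation among the sites it can reach, so the number of such sites must grow more slowly than correlations decay. To the best of our knowledge, uniqueness has remained open for power-law interactions and for graphs of exponential growth, even for the tent map. So has the question whether small total influence suffices. An extension to hyperbolic maps with discontinuities is hoped for in [KL2].

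Our starting point is Baladi's theorem [Ba1] that characteristic functions of domains transversal to a cone are bounded multipliers on certain anisotropic spaces. Its key idea is that the norm is computed on admissible leaves, where the characteristic function depends on a single coordinate, so that the estimate becomes one-dimensional. In a network, each discontinuity depends essentially on a single *site*. We show that the resulting estimates multiply over sites, which gives a multiplier bound independent of the size of the network (Proposition 3.6). We use oscillations in place of paraproducts. This bound also shows that a perturbation is unlikely to travel fast, and this replaces all assumptions on the geometry of the graph.

*Theorem 3.1 gives uniqueness and exponential mixing for piecewise hyperbolic maps in any dimension, on any network with $\sup_p\sum_qJ_{pq}^\gamma$ small. Theorem 3.2 gives a network of piecewise affine expanding maps with arbitrarily small total influence and two regular invariant measures.*

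The first theorem covers all graphs of bounded degree, uniformly in their size, and interactions decaying like $|p-q|^{-a}$ on $\mathbb Z^D$ if $a>D/\gamma$. Our exponent $\gamma$ is small, and we do not know whether every $\gamma<1$ works. The second theorem differs from the phase transition of [BKe], where the coupling is not weak, and from [JJ], where only absolute continuity of marginals is required. Its mechanism is the $\xi\log(1/\xi)$ response of piecewise expanding maps (see [Ba2]), which Ershov and Potapov [EP] related heuristically to collective motion of globally coupled maps.

Several other tools are borrowed. Telescoping over sites and decoupling one site come from [KL1], oscillation norms from [Ke1, Sa], families of leaves from [CD], and the comparison of nearby leaves from [DL]. Section 3.5 is modelled on the Lieb–Robinson bound [LR].

## 2. Anisotropic spaces on a network

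### 2.1. Basic notation

Let $I\subset\mathbb R^{d_u}$ and $I'\subset\mathbb R^{d_s}$ be closed cubes. Put $M=I\times I'$ and $\hat M=\mathbb R^{d_u}\times I'$, with points $x=(u,s)$, and let $\nu_0$ be normalised Lebesgue measure on $M$. Fix functions $h_1,\dots,h_{j_0}$ on $\hat M$. The *symbol* $a(x)\in\mathcal A=\{\pm\}^{j_0}$ lists their signs, zero counting as $+$. For $a\in\mathcal A$, fix a branch $\tau_a=(f_a,g_a):\hat M\to\hat M$. All these maps are $C^2$, with bounded first and second derivatives.

Set $\tau(x)=\tau_{a(x)}(x)$. We assume that $\tau(M)$ and $g_a(\hat M)$ are relatively compact in the interiors of $M$ and $I'$, and that the following hold (suprema are over $a$ and $\hat M$).

**(H1) Hyperbolicity.** We have $\|\partial_sf\|_\infty+\|\partial_sg\|_\infty<1$ and
$$\lambda:=\|(\partial_uf)^{-1}\|_\infty^{-1}-\|\partial_sf\|_\infty>\max\{1,\|\partial_ug\|_\infty+\|\partial_sg\|_\infty\}.$$

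**(H2) Transversality.** For some $c_0>0$, we have $|\partial_uh_j|-|\partial_sh_j|\ge c_0$ on $\{|h_j|\le c_0\}$.

**(H3) Complexity.** Let $\kappa_m$ be the maximum over $x\in M$ of the number of words $a_0\dots a_{m-1}$ with $\tau_{a_{k-1}}\cdots\tau_{a_0}x\in\overline{M\cap\{a=a_k\}}$ for all $0\le k<m$. Then $\kappa_m<\lambda^m$ for some $m$. (As $\kappa_m$ is submultiplicative, $m\kappa_m\lambda^{-m}\to0$.)

**(H4) Mixing.** For all probability measures $\nu\ll\nu_0$, the measures $\tau^n_*\nu$ converge weakly to the same limit.

Let $J$ be a symmetric matrix on $V$ with positive entries. It is only an upper bound, so positivity costs nothing. A *network* is a map
$$(Tx)_p=\tau(x_p)+\sum_q\psi_{pq}^{a(x_p),a(x_q)}(x_p,x_q),\qquad \|\psi_{pq}^{a,a'}\|_{C^2(\hat M^2)}\le J_{pq}.$$
For $0<\gamma\le1$, consider the condition
$$\sup_p\sum_qJ_{pq}^\gamma\le\epsilon.\tag{$J_\gamma$}$$
It implies $(J_{\gamma'})$ for $\gamma'\ge\gamma$. We always assume $(J_1)$ with $\epsilon$ small, so that $T$ preserves $M^V$.

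For finite $\Lambda\subset V$, deleting the terms with $q\notin\Lambda$ gives a map $T_\Lambda$ of $M^\Lambda$. We write $T_{\mathbf a}$, for $\mathbf a\in\mathcal A^\Lambda$, for its smooth branches on $\hat M^\Lambda$, and $\mathcal L$ for its action on measures. *Constants $C,c>0$ never depend on $V,J,\psi,\Lambda,\epsilon,\gamma$.*

**Remark 2.1 (Tent and Lozi maps).** Let $\sqrt2<a<2$ and $I=[-\ell,\ell]$ with $1<\ell<1/(a-1)$. Let $\tau(u,s)=(1-a|u|,u)$, with $I'$ large and the second component cut off outside $I$. Then $\lambda=a$ and $\kappa_2\le2$, and (H4) is the classical mixing of the tent map. The terms $\psi_{pp}=(bs_p,0)$ produce Lozi maps with small $b$.

Call $z\in[0,\infty)^V$ *tempered* if $Jz\le\sqrt\epsilon z$, and *slowly varying* if $Jz\le\epsilon z$. We use the same words for restrictions to $\Lambda$. The vector $\hat z=\sum_{k\ge0}(J/\sqrt\epsilon)^kz\ge z$ is tempered, and
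$$|\hat z|_1\le2|z|_1,\qquad\langle\theta,\hat z\rangle=\langle\hat\theta,z\rangle,\qquad \hat\theta\le(1+2\sqrt\epsilon)\theta\ \text{ for slowly varying }\theta.\tag{2.1}$$

For a block matrix $A=(A_{pr})_{p,r\in\Lambda}$, let $\|A\|$ be the least number with $\sum_r|A_{pr}|z_r\le\|A\|z_p$ for all $p$ and all tempered $z$. This norm is submultiplicative. Row sums are at most $\|A\|$. If $e_r$ is the $r$-th basis vector, then $|A_{pr}|\le\|A\|(\hat e_r)_p$, so column sums are at most $2\|A\|$.

If $(J_\gamma)$ holds with $\gamma\le1/24$, let $\mathsf d$ be the path metric on $V$ with edge lengths $\log(1/J_{pq})$, and let $B(p,R)$ be its closed balls. Summing over paths gives
$$\sum_qe^{-\gamma\mathsf d(p,q)}\le2,\qquad\#B(p,R)\le2e^{\gamma R}.\tag{2.2}$$
If $\phi$ is $1$-Lipschitz for $\mathsf d$, then $e^{-\phi/2}$ is slowly varying. This applies to
$$w^{p,R}_r=\min\{1,e^{(R-\mathsf d(p,r))/2}\},\qquad w^p=w^{p,0}.$$
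In particular $\hat z\le2\sum_qz_qw^q$, so that $\sum_r\sqrt{\hat z_r}\le C\sum_r\sqrt{z_r}$.

### 2.2. The local spaces, for finite $\Lambda\subset V$

The constant $C_*$ and a ball $U\supset I$ are fixed in Lemma 3.3. The large constant $K$ is fixed in Section 3.3.

**Definition 2.2 (Admissible leaves).** A *leaf* is a $C^2$ map $S:(\mathbb R^{d_u})^\Lambda\to(I')^\Lambda$ with
$$\|DS\|\le1,\qquad\|DS-\operatorname{diag}DS\|\le C_*\sqrt\epsilon,\qquad\|\partial_vDS\|\le C_*\ \text{ if }\max_r|v_r|\le1.$$

These conditions bear on each component $S_p$ separately. They are convex, they hold for constants, and they survive freezing some variables.

For $z\in[0,\infty)^\Lambda$, put $[z]=\{v:|v_r|\le z_r\ \forall r\}$ and
$$\rho^z(u)=\sup_{v\in[z]}|\rho(u+v)|,\qquad\operatorname{osc}_z\rho(u)=\sup_{v\in[z]}|\rho(u+v)-\rho(u)|.$$
For Borel $\rho$, such suprema, even iterated, are upper semianalytic and hence Lebesgue measurable.

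**Definition 2.3 (Families).** A *family* $\mathbf f$ consists of leaves $S^\omega$ and real densities $\rho^\omega$ vanishing off $I^\Lambda$, jointly Borel, indexed by a finite measure space. It represents the measure
$$\nu_{\mathbf f}(\varphi)=\iint\varphi(u,S^\omega(u))\rho^\omega(u)\,du\,d\omega,$$
and its mass is $|\mathbf f|=\iint|\rho|$. For $\Theta\ge K$, let $\|\mathbf f\|_\Theta$ be the least $Q\ge|\mathbf f|$ with
$$\iint\operatorname{osc}_z\rho\le Q(e^{\Theta|z|_1}-1)\qquad\forall z.$$
For a vector $\theta$, densities $\rho^\omega$ (with any supports) are *$(Q,\theta)$-dominated* if $\iint\rho^z\le Qe^{\langle\theta,z\rangle}$ for all $z$.

Thus $\mathbf f$ is $(\|\mathbf f\|_\Theta,\Theta)$-dominated. By convexity of the exponential,
$$\|\mathbf f\|_\Theta\le1,\ \ |\mathbf f|\le\eta\le1\quad\Longrightarrow\quad\|\mathbf f\|_{\Theta/\eta}\le\eta.\tag{2.3}$$
For functions of disjoint sets of sites,
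$$\operatorname{osc}(\rho\otimes\rho')\le\operatorname{osc}\rho\otimes(|\rho'|+\operatorname{osc}\rho')+|\rho|\otimes\operatorname{osc}\rho',\tag{2.4}$$
so $\|\mathbf f\otimes\mathbf f'\|_\Theta\le\|\mathbf f\|_\Theta\|\mathbf f'\|_\Theta$. Moving some variables into the index, or integrating them out, does not increase $\|\cdot\|_\Theta$.

Two families form a *$z$-pair* if they have the same indices and densities, and $|S^\omega_r-S'^\omega_r|\le z_r$ on $U^\Lambda$ for all $r,\omega$. The *size* of $z$ is $\sum_r\sqrt{z_r}$.

**Definition 2.4 (Strong and weak norms).** Let $\|\nu\|_\Theta$ be the infimum of $\|\mathbf f\|_\Theta$ over families representing $\nu$, and put $\|\nu\|=\|\nu\|_K$. Let $\|\nu\|_*$ be the infimum of the total cost of finite decompositions of $\nu$ into blocks of two types, with any $\Theta\ge K$:

1. $\nu_{\mathbf f}$, at cost $(\Theta/K)^{1/4}\|\mathbf f\|_\Theta$;
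2. $\nu_{\mathbf f}-\nu_{\mathbf f'}$ for a pair of size $\delta$, at cost $\Theta\delta^{1/2}\|\mathbf f\|_\Theta$.

Write $\|\varphi\|_{\rm Lip}$ for the supremum of $|\varphi|$ plus its Lipschitz constant for the maximum metric. Then
$$\|\nu\|_*\le\|\nu\|,\qquad|\nu(\varphi)|\le2\|\varphi\|_{\rm Lip}\|\nu\|_*,\qquad\|\nu\otimes\nu'\|_*\le\|\nu\|_*\|\nu'\|.\tag{2.5}$$

For $A\subset V$, let $E_A$ replace the coordinates in $A\cap\Lambda$ by independent ones with law $\nu_0$. On families, $E_A$ moves $u_A$ into the index and tensors with constant leaves carrying uniform densities. These have norm $1$ if $K$ is large, so $E_A$ has norm at most $1$ for $\|\cdot\|$ and $\|\cdot\|_*$. We call $\nu$ *centred at $q$* if $E_q\nu=0$. For $A=\{q_1,\dots,q_N\}$, the identity
$$1-E_A=\sum_{i=1}^N(1-E_{q_i})E_{\{q_1,\dots,q_{i-1}\}}\tag{2.6}$$
splits $(1-E_A)\nu$ into $N$ centred measures, each with both norms at most twice those of $\nu$.

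### 2.3. Regular measures on the whole network

**Definition 2.5.** A probability measure on $M^V$ is *regular*, with bound $(\Theta,Q)$, if it is a weak limit of probability measures $\nu_k$ on $M^{\Lambda_k}$ with $\Lambda_k\uparrow V$ and $\|\nu_k\|_\Theta\le Q$.

The measures with a given bound form a weakly closed convex set. By (2.4), product measures with uniformly Lipschitz densities, such as $\nu_0^{\otimes V}$, are regular. When the leaves are constant, regularity implies bounded variation in $u$ in the sense of [KK, KL1]. It is a stronger requirement, and our uniqueness statement refers to this smaller class.

## 3. Uniqueness and non-uniqueness

### 3.1. Statement of the main results

**Theorem 3.1 (Uniqueness on arbitrary networks).** *Assume (H1)–(H4). There are $\gamma,\epsilon,c>0$, depending only on $\tau$, such that every network satisfying $(J_\gamma)$ has exactly one regular invariant measure $\mu$. If $\nu$ is regular, and $\varphi,\varphi'$ are Lipschitz functions of finite sets of sites $A,A'$, then*
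$$|\nu(\varphi\circ T^n)-\mu(\varphi)|\le C_\nu\,\#A\,\|\varphi\|_{\rm Lip}\,e^{-cn},\tag{3.1}$$
$$|\mu(\varphi'\cdot\varphi\circ T^n)-\mu(\varphi')\mu(\varphi)|\le C\,\#A\,\|\varphi\|_{\rm Lip}\|\varphi'\|_{\rm Lip}\,e^{-cn},$$
*where $C_\nu$ depends only on $\tau$ and the bound of $\nu$. Moreover, $\frac1n\sum_{k<n}\delta_{T^kx}\to\mu$ for $\nu$-almost every $x$.*

Define $f:[-\frac{17}{16},\frac{17}{16}]\to[-1,1]$ by $f(u)\equiv4u+\frac12\operatorname{sgn}u\pmod2$.

**Theorem 3.2 (Small total influence does not suffice).** *The map $\tau(u,s)=(f(u),0)$ satisfies (H1)–(H4). There is $C$ such that, for all small $\beta>0$ and all $N\ge e^{C/\beta}$, the network on the rooted $N$-ary tree given by*
$$u_p\mapsto f(u_p)+\frac\beta N\sum_{q\text{ child of }p}u_q,\qquad s_p\mapsto0,$$
*satisfies $(J_1)$ with $\epsilon=C\beta$ and has at least two regular invariant measures.*

Sections 3.2 and 3.3 use only $(J_1)$.

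### 3.2. Basic toolbox (graph transforms, cuts and slabs)

**Lemma 3.3.** *There are $\sigma<1$, $C_*$, and a ball $U$ containing the $2$-neighbourhood of $I$, such that the following holds for small $\epsilon$. For a leaf $S$, write $T_{\mathbf a}(u,S(u))=(F(u),\tilde S(F(u)))$.*

*(a) $F$ is a diffeomorphism, $\|DF^{-1}\|\le(\lambda-C\sqrt\epsilon)^{-1}$, $F^{-1}(U^\Lambda)\subset U^\Lambda$, and $|\nabla_q\log|\det DF||\le C$ for all $q$. The map $\tilde S$ is a leaf.*

*(b) Let $y,z$ be tempered. Suppose that two branches differ by at most $y$ on $(U\times I')^\Lambda$, and two leaves by at most $z$ on $U^\Lambda$. Then, on $U^\Lambda$, the maps $F,F'$ differ by at most $z+y$, and $\tilde S,\tilde S'$ by at most $\sigma z+2y$.*

*Proof.* The blocks $f_u,f_s,g_u,g_s$ of $DT_{\mathbf a}$ are within $C\sqrt\epsilon$ of the diagonal matrices given by $\tau$. Their derivatives along vectors of maximum norm $1$ have norm at most $C$. A Neumann series bounds the inverse of $DF=f_u+f_sDS$, and Hadamard's theorem shows that $F$ is a diffeomorphism. Since $F^{-1}$ contracts the maximum norm and $F(0)$ is bounded, any large ball $U$ works.

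We have $D\tilde S\circ F=G(DS)$, where $G(A)=(g_u+g_sA)(f_u+f_sA)^{-1}$. By (H1), $G$ preserves $\{\|A\|\le1\}$. It contracts this ball by some $\sigma<1$, because
$$G(A)-G(A')=(g_s-G(A')f_s)(A-A')(f_u+f_sA)^{-1}.$$
Without coupling, $G$ preserves diagonal matrices. So the last two bounds of Definition 2.2 hold for $\tilde S$ with $\sigma C_*+C$ in place of $C_*$, which suffices if $C_*$ is large.

For a coordinate $i$ at site $q$, symmetry of second derivatives gives
$$\partial_i\log|\det DF|=\sum_k(DF^{-1}\partial_kDF)_{ki}.$$
This is at most $C|\hat e_q|_1\le2C$ in modulus.

For (b), the $u$- and $s$-components of the images of $(u,S(u))$ and $(u,S'(u))$ differ by at most $(\|\partial_sf\|_\infty+C\sqrt\epsilon)z+y$ and $(\|\partial_sg\|_\infty+C\sqrt\epsilon)z+y$, respectively. Add these bounds, using $\|D\tilde S'\|\le1$. ∎

Fix an integer $m$, to be chosen in Section 3.3. Then $K$ will be large and $\epsilon$ small, depending on $m$. Until that choice is made, $C$ is independent of $m$ and $K$, and $C_m$ is independent of $K$.

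A *cut at site $q$* is a function
$$H(u)=h_j\big((T_{\mathbf a_{k-1}}\cdots T_{\mathbf a_0}(u,S(u)))_q\big),\qquad0\le k<m.$$
Each $DF$ is within $C\sqrt\epsilon$ of a diagonal matrix with expanding blocks. Hence (H2) shows that a cut depends essentially on $u_q$ alone:
$$|\nabla_qH|\ge\frac{c_0}2\ \text{ on }\{|H|\le c_0\},\qquad\sum_{r\ne q}|\nabla_rH|z_r\le C_m\sqrt\epsilon\,z_q\ \text{ for tempered }z.\tag{3.2}$$
Also, $\nabla_qH$ is bounded by $C_m$ and is $C_m$-Lipschitz for the maximum norm.

Define the *slab*
$$\Sigma(H,\zeta)=\{|H|\le\zeta\max(c_0,|\nabla_qH|)\}\quad\text{if }\zeta\le1/K,$$
and let it be the whole space if $\zeta>1/K$. By (3.2) and the mean value theorem, for tempered $z$,
$$\text{the sign of }H\text{ is not constant on }u+[z]\quad\Longrightarrow\quad u\in\Sigma(H,2z_q).\tag{3.3}$$

**Lemma 3.4 (Slabs at distinct sites).** *Let $\rho^\omega$ be $(Q,\theta)$-dominated with $\theta\ge K$, and let $H^\omega_q$ be a cut at site $q$ for each $q\in A$. Then*
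$$\iint|\rho|\prod_{q\in A}1_{\Sigma(H_q,\zeta_q)}\le Q\prod_{q\in A}C\theta_q\zeta_q.$$

*Proof.* We may discard the sites with $\theta_q\zeta_q>1$. Fix $\omega$ and the variables outside $A$. Tile the $u_A$-space by cells which are products of cubes of diameters $1/\theta_q$.

Consider a cell meeting all the slabs. On it, $|H_q|\le C_m/K\le c_0$. So $\nabla_qH_q$ is within $b_q/4$ of its value $b_q\mathbf n_q$ at the centre, where $|\mathbf n_q|=1$ and $b_q\ge c_0/2$.

Slice the cell parallel to $\prod_q\mathbb R\mathbf n_q$. On each slice, by (3.2), the derivative of $(H_q/b_q)_{q\in A}$ is within $1/2$ of the identity in the $\ell^\infty$ operator norm. This map is therefore injective, with Jacobian at least $2^{-\#A}$. It sends the intersection of the slabs into $\prod_q[-2\zeta_q,2\zeta_q]$. So that intersection fills a proportion at most $\prod_qC\theta_q\zeta_q$ of the cell.

Finally, put $y=1_A/\theta$. The supremum of $|\rho|$ on a cell is at most the average of $\rho^y$ there, and $\iint\rho^y\le Qe^{\#A}$. ∎

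### 3.3. Characteristic functions of cylinders as multipliers

Partition the $u$-space into sets $Z$ by the signs of some cuts. Let $\mathcal N_z(u)$ count the sets $Z$ which meet $u+[z]$ but do not contain $u$. Then
$$\sum_Z(1_Z\rho)^z\le(1+\mathcal N_z)\rho^z,\qquad\sum_Z\operatorname{osc}_z(1_Z\rho)\le\operatorname{osc}_z\rho+2\mathcal N_z\rho^z.\tag{3.4}$$
If $\rho$ vanishes off $I^\Lambda$, it is enough to count those $Z$ which meet $u+[z]$ inside $I^\Lambda$.

**Lemma 3.5 (One round of cuts).** *Let $\rho^\omega$ be $(Q,\theta)$-dominated with $\theta\ge K$. Use at most $j_0$ cuts at each site of a set $A'$, and none elsewhere. Then*
$$\iint\mathcal N_z\rho^z\le Qe^{\langle\theta,z\rangle}\big(e^{C\langle\theta1_{A'},\hat z\rangle}-1\big).$$

*Proof.* By (3.3),
$$1+\mathcal N_z\le\prod_{q\in A'}\Big(1+2^{j_0}\sum_j1_{\Sigma(H_{q,j},2\hat z_q)}\Big).$$
Expand the product and apply Lemma 3.4 to $\rho^z$, which is $(Qe^{\langle\theta,z\rangle},\theta)$-dominated. ∎

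For a word $w=(\mathbf a_0,\dots,\mathbf a_{m-1})$, the *cylinder* $Z_w$ is the set where all the cuts built along $w$ have the signs prescribed by $w$. The cylinders form a partition. On $I^\Lambda$, it is the partition by itineraries of $(u,S(u))$.

**Proposition 3.6 (Multiplier bound).** *Let $\mathbf f$ be $(Q,\theta)$-dominated, with $\theta\ge K$ slowly varying, and let $z$ be tempered. For the partition into cylinders, counted inside $I^\Lambda$,*
$$\iint\mathcal N_z\rho^z\le Qe^{\langle\theta,z\rangle}\big(e^{Cm\kappa_m\langle\theta,z\rangle}-1\big).$$

*Proof.* Put $d=d_u+d_s$. By (H3) and compactness, there is $\delta_0=\delta_0(m)$ with the following property for small $\epsilon$. The points of $M^\Lambda$ whose $q$-coordinate is within $2\delta_0$ of a given cube of side $\delta_0$ have at most $\kappa_m$ itineraries of length $m$ at site $q$. We take $K\delta_0\ge\max(2d,\#\mathcal A^m)$.

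To a word $w$ counted by $\mathcal N_z(u)$, attach the nonempty set $A$ of sites where one of its sign conditions fails at $u$. By (3.3), for each $q\in A$, the point $u$ lies in $\Sigma(H,2z_q)$ for one of the $mj_0$ cuts $H$ of $w$ at $q$. We bound the contribution of a fixed $A$ in three steps.

*Localising.* Split the densities $\rho^z$ according to the cubes, in a grid of mesh $\delta_0$, which contain $(u_q,S_q(u))$ for $q\in A$. As $u$ ranges over a translate of $[y]$, the number of cubes visited at $q$ is at most $(2+4\hat y_q/\delta_0)^d\le2^de^{K\hat y_q}$. So the split densities are $(Q',3\theta)$-dominated, with $Q'=2^{d\#A}Qe^{\langle\theta,z\rangle}$.

*Freezing the words on $A$.* If $q\in A$ and $z_q\le\delta_0$, there are at most $\kappa_m$ choices for the word at $q$, listed in terms of the cube, and $mj_0$ choices for the slab. If $z_q>\delta_0$, we ignore the slab and allow all $\#\mathcal A^m\le\theta_qz_q$ words. Fix these choices.

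*Summing over the other sites.* All conditions outside $A$ hold at $u$. Summing over the words there therefore amounts to $m$ successive rounds of cuts at the sites of $A'=\Lambda\setminus A$. By Lemma 3.5, (3.4) and (2.1), a round applied to densities with exponent at most $b\theta$ adds at most $Cb(\theta1_{A'}+2\sqrt\epsilon\,\theta)$ to the exponent. After $m$ rounds, the exponent *on $A$* is at most $(3+C_m\sqrt\epsilon)\theta\le4\theta$.

Lemma 3.4 now applies to the chosen slabs. The contribution of $A$ is at most $Qe^{\langle\theta,z\rangle}\prod_{q\in A}Cm\kappa_m\theta_qz_q$. Sum over $A\ne\emptyset$. ∎

Let $\mathcal L\mathbf f$ be the family indexed by $(\omega,\mathbf a)$, with leaves $\tilde S$ and densities $F_*(1_{Z_{\mathbf a}}\rho)$, where $Z_{\mathbf a}$ is the set on which $(u,S(u))$ has symbols $\mathbf a$. It represents $\mathcal L\nu_{\mathbf f}$, and $|\mathcal L\mathbf f|=|\mathbf f|$.

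**Corollary 3.7 (Lasota–Yorke bounds).** *We can fix $m$ and $K$ so that, for small $\epsilon$:*

*(a) If $\mathbf f$ is $(Q,\theta)$-dominated with $\theta\ge K$ slowly varying, then $\mathcal L\mathbf f$ is $(Q,C\theta)$-dominated and $\mathcal L^m\mathbf f$ is $(Q,\theta/2)$-dominated.*

*(b) With $\alpha=2^{-1/m}$, we have $\|\mathcal L^n\mathbf f\|_{\max(K,C_m\alpha^n\Theta)}\le\|\mathbf f\|_\Theta$ for all $n$ and all $\Theta\ge K$.*

*Proof.* Let $F$ be the composition of the $m$ maps along a word, and put $z'=2\lambda^{-m}\hat z$. By Lemma 3.3, $F^{-1}(u+[z])\subset F^{-1}(u)+[z']$, and $\log|\det DF|$ varies by at most $X_3=C_m|z|_1$ on the latter set. Hence
$$\int(F_*\rho)^z\le e^{X_3}\int\rho^{z'},\qquad\int\operatorname{osc}_zF_*\rho\le\int\operatorname{osc}_{z'}\rho+(e^{X_3}-1)\int\rho^{z'}.$$

Put $X_1=\langle\theta,z'\rangle$ and $X_2=Cm\kappa_mX_1$. By (3.4) and Proposition 3.6, the densities $\tilde\rho$ of $\mathcal L^m\mathbf f$ satisfy $\iint\tilde\rho^z\le Qe^{X_1+X_2+X_3}$. If $\theta=\Theta$ and $Q=\|\mathbf f\|_\Theta$, they also satisfy
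$$\iint\operatorname{osc}_z\tilde\rho\le Q(e^{X_1+2X_2+X_3}-1).$$
Now
$$X_1+2X_2+X_3\le(Cm\kappa_m\lambda^{-m}+C_m/K)\langle\theta,z\rangle.$$
This is at most $\langle\theta,z\rangle/2$ if $m$, and then $K$, are large.

For one step, the same computation with Lemma 3.5 multiplies the exponent by $C$. To get (b), perform the $n\bmod m$ single steps first. ∎

From now on, constants may depend on $m$ and $K$. Fix $n_1$ so that $\|\mathcal L^n\nu\|\le\|\nu\|$ for $n\ge n_1$.

**Remark 3.8 (Passing to the limit).** Let $\nu_k\to\nu$ as in Definition 2.5. By Lemma 3.4, $\nu_k\{|h_j(x_r)|<\eta\}=O(\eta)$ uniformly in $k$. So $\nu$ gives no mass to the singular set $\bigcup_{r,j}\{h_j(x_r)=0\}$. Off this set, $x_k\to x$ implies $T_{\Lambda_k}x_k\to Tx$. By induction, $\mathcal L^n\nu_k\to T^n_*\nu$ for every $n$.

Thus $T^n_*\nu$ is regular, with a bound uniform in $n$. Since $T$ is continuous almost everywhere for regular measures, Cesàro limit points of $T^n_*\nu$ are regular and invariant. In particular, *$(J_1)$ suffices for existence.*

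### 3.4. The weak norm and relaxation at one site

In Sections 3.4–3.6 we assume $(J_\gamma)$ with $\gamma\le\min\{1/24,1/(16m)\}$.

**Lemma 3.9 (Nearby leaves and couplings).** *Let $y,z$ be tempered, with $y+z$ of size $\delta$, and let $(\mathbf f,\mathbf f')$ be a $z$-pair. Let $\mathcal L'$ come from a coupling, also bounded by $J$, whose branches are within $y$ of those of $\mathcal L$ in $C^1$. Then*
$$\mathcal L\nu_{\mathbf f}-\mathcal L'\nu_{\mathbf f'}=(\nu_{\mathcal L\mathbf f}-\nu_{\mathbf g})+\nu_{\mathbf e},$$
*where $(\mathcal L\mathbf f,\mathbf g)$ is a $(\sigma z+2y)$-pair and $\|\nu_{\mathbf e}\|_*\le C\Theta\delta^{1/2}\|\mathbf f\|_\Theta$.*

*Proof.* Let $\|\mathbf f\|_\Theta=1$. Give $\mathbf g$ and $\mathbf e$ the leaves of $\mathcal L'\mathbf f'$. Give $\mathbf g$ the densities of $\mathcal L\mathbf f$, and give $\mathbf e$ the densities $F_*(1_{Z_{\mathbf a}}\rho)-F'_*(1_{Z'_{\mathbf a}}\rho)$. Lemma 3.3(b) gives the claim on the pair. Since $\|\mathbf e\|_{C\Theta}\le2$, it suffices by (2.3) to show $|\mathbf e|\le C\Theta\delta$. We may assume $\Theta\delta\le1$.

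If the symbols of $(u,S(u))$ and $(u,S'(u))$ differ at $r$, then $|h_j(u_r,S_r(u))|\le Cz_r$ for some $j$. By Lemma 3.4, replacing $Z'_{\mathbf a}$ by $Z_{\mathbf a}$ costs mass at most $C\Theta|z|_1$.

Next, put $G=F'^{-1}\circ F$ and $\rho_{\mathbf a}=1_{Z_{\mathbf a}}\rho$. Then
$$\|F_*\rho_{\mathbf a}-F'_*\rho_{\mathbf a}\|_{L^1}=\big\|\rho_{\mathbf a}-\rho_{\mathbf a}\circ G\cdot|\det DG|\big\|_{L^1}.$$
By Lemma 3.3(b), the integrand vanishes outside the $1$-neighbourhood of $I^\Lambda$, and $G(u)\in u+[z+y]$ there.

On that neighbourhood, interpolating between the $C^0$ and $C^2$ bounds shows that the first partial derivatives of $S_r-S'_r$ are at most $C\sqrt{z_r}$. Interpolate leaves and couplings linearly, obtaining maps $F^t$. As column sums of $f_s$ are bounded,
$$\sum_p\max_r|(\partial_tDF^t)_{pr}|\le C\delta.$$
Column sums of $(DF^t)^{-1}$ are bounded too, so $|\partial_t\log|\det DF^t||\le C\delta$. With Lemma 3.3(a), this gives $|\log|\det DG||\le C\delta$.

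The remaining mass is thus at most
$$\sum_{\mathbf a}\iint\big(\operatorname{osc}_{z+y}\rho_{\mathbf a}+C\delta\rho_{\mathbf a}^{z+y}\big).$$
This is at most $C\Theta\delta$, by (3.4) and Lemma 3.5. ∎

**Lemma 3.10 (Smoothing).** *There is $\vartheta<1$ such that, for all $\nu$ and $n$, we can write $\mathcal L^n\nu=\nu'+\nu''$ with*
$$\|\nu'\|_*\le C\vartheta^n\|\nu\|_*,\qquad\|\nu''\|\le C\|\nu\|_*.$$
*In particular, $\|\mathcal L^n\nu\|_*\le C\|\nu\|_*$.*

*Proof.* For a block of the first type, apply Corollary 3.7(b). Either the new exponent is $K$, and the image goes into $\nu''$, or the cost is multiplied by at most $C\alpha^{n/4}$.

For a $z$-pair, replace $z$ by $\hat z$ and apply Lemma 3.9 $n$ times, with $y=0$. The image is a $\sigma^n\hat z$-pair with the densities of $\mathcal L^n\mathbf f$, plus $\sum_{k<n}\mathcal L^{n-1-k}\nu_{\mathbf e_k}$. Each $\nu_{\mathbf e_k}$ is a block of the first type, with cost at most $C\sigma^{k/4}$ times the original one. Apply the first case to these blocks and sum. ∎

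**Lemma 3.11 (Relaxation at one site).** *For each $\eta>0$, all large $t$, and $\epsilon$ small depending on $\eta$ and $t$, every centred $\nu$ satisfies $\|\mathcal L^t\nu\|_*\le\eta\|\nu\|$.*

*Proof. Step 1: finite rank approximation.* Fix a site $q$ and $\eta>0$. We claim that there are finitely many uniform probability measures $\xi_i$ on boxes of $M$, depending only on $\eta$, such that for $\|\nu\|<1$,
$$\Big\|\nu-\sum_i\xi_i\otimes\zeta_i\Big\|_*\le\eta+C\epsilon^{1/8},\qquad\|\zeta_i\|\le C_\eta,\tag{3.5}$$
where the $\zeta_i$ are measures on the other sites.

Freeze $u_q$ in the components $S_r$ with $r\neq q$. This gives a $C\sqrt\epsilon\,w^q$-pair, of cost $C\epsilon^{1/8}$.

Next replace $S_q$ by $(1-b)S_q+bs'$, where $s'$ has a fixed smooth probability density $k$ compactly supported in $I'$. The cost is at most $\eta/2$ for small $b$. The new measure is also represented by a family indexed by $(\omega,s)$, $s\in I'$, whose leaves have constant $q$-component $s$, with densities
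$$\rho_1=b^{-d_s}k\big((s-(1-b)S_q(u))/b\big)\rho(u).$$
Its norm is at most $C_b$.

Finally, average $\rho_1$ in $(u_q,s)$ over a grid of boxes of mesh $\ell$. This changes it by mass at most $C_b\ell$. By (2.4), the averaged family has $\|\cdot\|_{C/\ell}\le C_b$. By (2.3), the difference costs at most $C_b\ell^{1/2}\le\eta/2$ for small $\ell$. The averaged measure has the form required in (3.5).

If $\Lambda=\{q\}$, there is no $\epsilon$-term, and $\zeta_i=\nu(\chi_i)$, where $\chi_i$ is the indicator of a cube in $u$ times a continuous function of $s$.

*Step 2: an isolated site.* The measures $\tau^t_*(\xi_i-\nu_0)$ tend weakly to $0$ by (H4). They have bounded strong norm for large $t$, and so their $u$-marginals have bounded densities in total variation. Their integrals against functions of the form $\chi_j$ therefore tend to $0$. Applying (3.5) on one site, with arbitrarily small $\eta$, gives $\|\tau^t_*(\xi_i-\nu_0)\|_*\to0$. On one site, the norms do not depend on $J$ or $\epsilon$.

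*Step 3: decoupling.* Let $\nu$ be centred at $q$, with $\|\nu\|<1$. Obtain $\mathcal L'$ by deleting all coupling terms involving $q$. Lemma 3.9 applies with $z=0$ and $y=C\epsilon w^q$. Indeed $J_{rq}\le J_{rq}^{1/2}w^q_r\le\epsilon w^q_r$. Telescoping, with Lemma 3.10 and Corollary 3.7, gives
$$\|(\mathcal L^t-\mathcal L'^t)\nu\|_*\le Ct\epsilon^{1/4}.$$
Apply $1-E_q$ to (3.5). Since $\mathcal L'$ is a product, (2.5) gives, for $t\ge n_1$,
$$\|\mathcal L'^t\nu\|_*\le C(\eta+\epsilon^{1/8})+C_\eta\sum_i\|\tau_*^t(\xi_i-\nu_0)\|_*.$$
Choose $\eta$, then $t$, then $\epsilon$. ∎

### 3.5. The speed of propagation

**Lemma 3.12.** *Let $\|\mathbf f\|_K\le1$, $p\in\Lambda$, $t\ge1$ and $R\ge0$. Call $x\in M^\Lambda$ bad if some $x'$, differing from $x$ only at $p$, has a different symbol at some time $n<t$ and some site outside $B(p,R)$. The bad points have mass at most $e^{Ct-cR}$ for $\mathbf f$.*

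*Proof.* Put $x^n=T_\Lambda^nx$ and $\Delta_n(r)=|x^n_r-x'^n_r|$. Let $\mathcal D_n$ be the set of sites where the symbols differ at time $n$. Then $\Delta_0\le Ce_p$ and
$$\Delta_{n+1}\le C(1+J)(\Delta_n+1_{\mathcal D_n}).\tag{3.6}$$

*Chains of events.* We define *events* $(q,n,L)$ inductively, starting with $(p,-1,0)$. For a large constant $v$, put
$$\phi_n(r)=\min\{\mathsf d(r,q)-L-v(n-k):(q,k,L)\text{ an event},\ k<n\}.$$
Each $q\in\mathcal D_n$ with $\phi_n(q)>0$ gives an event $(q,n,\lceil\phi_n(q)\rceil)$, whose parent is an event attaining the minimum.

Then $\phi_{n+1}\le\phi_n-v$ everywhere, and $\phi_{n+1}\le-v$ on $\mathcal D_n$. Since $e^{-\phi_n/2}$ is slowly varying, (3.6) gives $\Delta_n\le e^{-\phi_n/2}$ by induction, if $v$ is large.

Following parents, a bad $x$ yields a chain $(q_i,n_i,L_i)_{0\le i\le g}$ starting at $(p,-1,0)$, with $n_0<\dots<n_g<t$, such that:

- for $i\ge1$, $|h_{j_i}(x^{n_i}_{q_i})|\le Ce^{-L_i/2}$ for some $j_i$;
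- $\mathsf d(q_{i-1},q_i)\le L_{i-1}+L_i+v(n_i-n_{i-1})$;
- $\mathsf d(q_k,q_i)\ge L_k$ for $k<i$;
- $R\le2\sum_iL_i+vt$.

*The mass of one chain.* Keep only the events with $i\ge1$ whose times lie in one residue class modulo $m$, chosen so that their $L_i$ carry at least $1/m$ of $\sum_iL_i$. We evolve $\mathbf f$, multiplying by the characteristic function of each retained condition when its time comes.

At such a time, let the family be $(Q,\theta)$-dominated, let $q$ be the site, and put $\ell=e^{-L/2}$. Thickening the condition by $[z]$ gives a subset of $\{|H|\le C(\ell+\hat z_q)\}$, where $H$ is a cut at $q$. By Lemma 3.4, the new densities satisfy
$$\iint\rho^z\le CQ\theta_q(\ell+\hat z_q)e^{\langle\theta,z\rangle}\le CQ\theta_q\ell\,e^{\langle\theta+2w^q/\ell,\,z\rangle}.$$
So an event replaces $(Q,\theta)$ by $(CQ\theta_q\ell,\ \theta+2w^q/\ell)$. By Corollary 3.7(a), each block of $m$ steps replaces $\theta$ by $K+\theta/2$. At the first time in the residue class, $(Q,\theta)=(1,C)$.

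By the third property of chains, $w^{q_k}/\ell_k\le1$ at the sites of all later events. Summing a geometric series, $\theta_q\le C$ at each retained event. The chain therefore has mass at most $C^t\exp(-\sum_iL_i/(2m))$.

*Counting chains.* There are at most $2^t$ choices of times and $j_0^t$ choices of the $j_i$. Given the times and the $L_i$, (2.2) leaves at most $C^t\exp(2\gamma\sum_iL_i)$ choices of sites. Since $\gamma\le1/(16m)$, summing over positive integers $L_i$ with $2\sum_iL_i\ge R-vt$ gives $e^{Ct-R/(8m)}$. ∎

**Proposition 3.13 (Localisation).** *There are $C_1,c_1>0$ such that, if $\nu$ is centred at $p$, then for all $t\ge1$ and $R\ge0$,*
$$\|E_{B(p,R)}\mathcal L^t\nu\|_*\le e^{C_1t-c_1R}\|\nu\|.$$

*Proof.* Let $\nu=\nu_{\mathbf f}$ with $\|\mathbf f\|_K\le1$. As $E_p\nu=0$, it suffices to compare $\mathcal L^t\mathbf f$ with $\mathcal L^tE_p\mathbf f$. Put $A_i=B(p,iR/3)$ for $i=1,2,3$.

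*Common leaves.* Let $\bar w$ be the restriction of a word $w$ of length $t$ to $\Lambda\setminus A_1$. Transform $S^\omega$ along the word equal to $\bar w$ outside $A_1$ and to a fixed symbol on $A_1$. Then freeze $u_{A_2}$ at a point of $I^{A_2}$. Call the resulting leaf $\bar S^{\omega,\bar w}$.

Branches whose symbols differ only on $A_1$ differ by at most $Cw^{p,R/3}$ on $(U\times I')^\Lambda$. The leaves of $\mathbf f$ and $E_p\mathbf f$ differ by at most $Cw^p$. By Lemma 3.3(b), the leaves of both evolved families are within $Cw^{p,2R/3}$ of $\bar S^{\omega,\bar w}$.

Replace their components outside $A_3$ by those of $\bar S^{\omega,\bar w}$. By (2.2), this gives pairs of size at most $C\sum_{r\notin A_3}e^{-\mathsf d(p,r)/12}\le Ce^{-cR}$. The components in $A_3$ are forgotten by $E_{A_3}$.

We may now integrate out $u_{A_2}$ and all indices except $(\omega,\bar w)$. This leaves two families on $\Lambda\setminus A_2$, with the same leaves, with densities $\bar\rho$ and $\bar\rho'$, and with $\|\cdot\|_{CK}\le1$. By (2.3), it remains to show that $\bar\rho-\bar\rho'$ has mass at most $e^{Ct-cR}$.

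*The densities.* Test $\bar\rho-\bar\rho'$ against functions $\varphi^{\omega,\bar w}(u)$ bounded by $1$. Mollify these in each $u_r$, $r\notin A_2$, at scale
$$y_r=e^{(R/3-\mathsf d(p,r))/4}.$$
By (2.2), $|y|_1\le Ce^{-cR}$. The oscillation bounds show that the pairing changes by at most $C|y|_1$. The mollified functions are $C/y_r$-Lipschitz in $u_r$.

The pairing is an integral over $x=(u,S^\omega(u))$, and over $x'$ obtained by resampling $x_p$, of the difference between the values of the test function along the two orbits. Points which are bad for the radius $R/3$ contribute at most $e^{Ct-cR}$, by Lemma 3.12. For the other points, the two words $\bar w$ agree, and (3.6) gives $\Delta_t\le e^{Ct}w^{p,R/3}$. So $\Delta_t(r)\le e^{Ct}y_r^2$ outside $A_2$, and these points contribute at most $Ce^{Ct}|y|_1$. ∎

### 3.6. Proof of Theorem 3.1

Put $\Gamma(\nu)=(\|\nu\|\,\|\nu\|_*)^{1/2}$. The main step is to show that, for small $\gamma$ and $\epsilon$,
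$$\|\mathcal L^n\nu\|_*\le Ce^{-cn}\Gamma(\nu)\quad\text{for all centred }\nu.\tag{3.7}$$
Let $\nu$ be centred at $p$, with $\|\nu\|=1$ and $\delta=\|\nu\|_*\le1$. We shall find $t\ge1$ and finitely many centred measures $\nu_i$ with
$$\mathcal L^t\nu=\sum_i\nu_i,\qquad e^{ct}\sum_i\Gamma(\nu_i)\le\delta^{1/2},\qquad e^{ct}\le C\delta^{-1/4}.\tag{3.8}$$
Then (3.7) follows by induction on $n$. For $n<t$, use $\|\mathcal L^n\nu\|_*\le C\delta$ and the last inequality. For $n\ge t$, apply the induction hypothesis to each $\nu_i$ at time $n-t$.

Let $t\ge n_1$ and $R=C_2t$, where $C_1-c_1C_2=2\log\vartheta$. Put $B_k=B(p,R+k)$. Since $\Lambda$ is finite and $\nu$ has total mass zero, we have the finite sum
$$\mathcal L^t\nu=(1-E_{B_0})\mathcal L^t\nu+\sum_{k\ge0}(1-E_{B_{k+1}})E_{B_k}\mathcal L^t\nu.$$
Proposition 3.13 gives $\Gamma(E_{B_k}\mathcal L^t\nu)\le\vartheta^te^{-c_1k/2}$. Take $\gamma\le c_1/4$, and apply (2.6) and (2.2) to each term. For any splitting $\mathcal L^t\nu=\nu'+\nu''$, used in the first term, we obtain centred $\nu_i$ with
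$$\sum_i\Gamma(\nu_i)\le Ce^{C_2\gamma t}\big(\Gamma(\nu')+\Gamma(\nu'')+\vartheta^t\big).\tag{3.9}$$

*First case: $\delta\le\delta_1$, a small constant.* Let $t$ be the least integer with $\vartheta^t\le\delta$, and use the splitting of Lemma 3.10. Then
$$\|\nu''\|\le C\delta,\qquad\|\nu'\|_*\le C\delta^2,\qquad\|\nu'\|\le C.$$
So the bracket in (3.9) is at most $C\delta$. If $c$ and $\gamma$ are small compared with $|\log\vartheta|$, then $e^{(c+C_2\gamma)t}\le C\delta^{-1/4}$. Hence $e^{ct}\sum_i\Gamma(\nu_i)\le C\delta^{3/4}$. We fix $\delta_1$ so that this is at most $\delta^{1/2}$ and so that $t\ge n_1$.

*Second case: $\delta>\delta_1$.* Take $\nu''=0$. By Lemma 3.11, we can fix $t$, and then $\epsilon$, so that $C$ times the bracket in (3.9) is at most $\delta_1^{1/2}/2$. These choices do not depend on $\gamma$. Decrease $c$ and $\gamma$ so that $e^{(c+C_2\gamma)t}\le2$. This proves (3.8), and hence (3.7). We may still decrease $\gamma$ without changing $c$.

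Now let $\nu$ have total mass zero and $\|\nu\|\le1$. Let $\varphi$ depend on the sites in $A$, with $\|\varphi\|_{\rm Lip}\le1$. By (2.6), $\nu=\sum_{q\in\Lambda}\nu_q$, with $\nu_q$ centred at $q$ and $\|\nu_q\|\le2$. If $R<\mathsf d(q,A)$, then $E_{B(q,R)}$ does not affect integrals of $\varphi$. So (3.7) and Proposition 3.13 give, for $n\ge1$,
$$|\mathcal L^n\nu_q(\varphi)|\le C\min\{e^{-cn},e^{C_1n-c_1\mathsf d(q,A)}\}.$$
Use the first bound when $\mathsf d(q,A)\le Cn$, with $C$ large, and the second otherwise. For small $\gamma$, (2.2) yields
$$|\mathcal L^n\nu(\varphi)|\le C\,\#A\,e^{-cn/2}.\tag{3.10}$$

Given two regular measures, take marginals of their approximating sequences on common sets $\Lambda_k$. A bounded number of iterates reduces the exponent to $K$. Apply (3.10) to the difference and pass to the limit by Remark 3.8. Taking one of the measures to be a regular invariant $\mu$, which exists by that remark, gives (3.1) and uniqueness, after renaming $c$.

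Since $\|DS\|\le1$, the oscillation of $\varphi'(u,S(u))$ on $u+[z]$ is at most $C\|\varphi'\|_{\rm Lip}|z|_1$. So, if $\|\varphi'\|_{\rm Lip}\le1$ and $\nu$ is regular, the normalisation of $(2+\varphi')\nu$ is regular, with a bound depending only on that of $\nu$. Applying (3.1) with $\nu=\mu$ to this measure gives the decay of correlations.

The same argument for $T^k_*\nu$ shows that, if $\mu(\varphi)=0$, then
$$\nu(\varphi\circ T^k\cdot\varphi\circ T^{k+n})=O(e^{-cn})$$
uniformly in $k$. Birkhoff sums of length $n$ thus have second moment $O(n)$. The Borel–Cantelli lemma along the squares, applied to a countable dense set of observables, gives the last claim. ∎

### 3.7. Proof of Theorem 3.2

The map $f$ has slope $4$ and is odd away from its discontinuities, which are $0,\pm\frac18,\pm\frac58$. It satisfies $f(\pm1)=f(\pm\frac12)=\pm\frac12$. With $I'=[-1,1]$, hypotheses (H1)–(H3) hold, with $\lambda=4$ and $\kappa_1=2$.

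The four quarters of $[-1,1]$ form a Markov partition, and each is mapped bijectively onto $[-1,1]$, up to endpoints. This gives (H4), with invariant density $\rho_0=\frac121_{[-1,1]}$. Cutting off $u_q$ outside $I$ puts the network in the form of Section 2.1, with $\epsilon=C\beta$.

*Driven maps.* Let $P_\xi$ be the transfer operator of $f+\xi$ on densities supported in $I$, for small $\xi$. We have the classical bounds
$$\operatorname{var}P_\xi\rho\le\tfrac12\operatorname{var}\rho+C\|\rho\|_{L^1},\qquad\|(P_\xi-P_{\xi'})\rho\|_{L^1}\le C|\xi-\xi'|\operatorname{var}\rho.$$
The Markov property gives $\|P_0^n\rho\|_{L^1}\le C4^{-n}\operatorname{var}\rho$ if $\int\rho=0$. Together, these show that any sufficiently long block of fixed length, with small drives, halves the variation of such $\rho$. So there is $\vartheta_1<1$ such that, for all small $\xi_k$,
$$\operatorname{var}(P_{\xi_n}\cdots P_{\xi_1}\rho)\le C\vartheta_1^n\operatorname{var}\rho\qquad\text{if }\textstyle\int\rho=0.\tag{3.11}$$

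*A constant drive $\xi>0$.* We have
$$P_\xi^n\rho_0-\rho_0=\sum_{j<n}P_\xi^j\rho_1,\qquad\rho_1=\tfrac12\big(1_{[1,1+\xi]}-1_{[-1,-1+\xi]}\big).$$
Put $L=\lfloor\log_4(1/(32\xi))\rfloor$. For $1\le j\le L$, the images of these two intervals are uncut and lie within $\frac43\cdot4^j\xi\le\frac1{24}$ of $\pm\frac12$. They are translates of each other by $1$, and each carries mass $\xi/2$. So $\int u\,P_\xi^j\rho_1\,du\ge\xi/2$ for $0\le j\le L$.

Moreover, $\operatorname{var}P_\xi^L\rho_1\le C\xi$. By (3.11), the later terms contribute $O(\xi)$ in total. Hence
$$\int u\,P_\xi^n\rho_0\,du\ge\xi(L/2-C)\qquad\text{for }n>L.$$
Fix $\xi=e^{-C'/\beta}$, with $C'$ so large that the right-hand side is at least $2\bar u$, where $\bar u=\xi/\beta$.

*A random drive.* Let the drive $(\xi_k)$ be independent of the initial point, which has density $\rho_0$, and suppose that $\mathbb E|\xi_k-\xi|\le CN^{-1/2}$. Telescoping and using (3.11), the mean at time $n$ differs from that for the constant drive by at most
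$$C\sum_k\mathbb E\min\{|\xi_k-\xi|,\vartheta_1^{n-k}\}\le CN^{-1/4}.$$
So this mean is at least $\bar u$ for all $n>L$, if $N\ge e^{C/\beta}$.

*Induction on the depth.* Truncate the tree at depth $k$, and give each terminal site a constant drive $\xi$ or $-\xi$. These finite networks satisfy $(J_1)$ with $\epsilon=C\beta$. Let $\mathcal G_k$ be the convex hull of their invariant measures which are weak limits of probability measures represented by families with constant leaves and $\|\cdot\|_K\le1$. The set $\mathcal G_k$ is symmetric under $u\mapsto-u$.

We claim that it contains a measure for which the root coordinate has mean exactly $\bar u$. By symmetry and convexity, mean at least $\bar u$ is enough. For $k=0$, take a Cesàro limit point under the drive $\xi$.

Given such a measure in $\mathcal G_k$, place independent copies of it on the $N$ subtrees of the root, together with their random terminal drives. Start the root independently with density $\rho_0$. The subtrees are stationary and do not feel the root. So at each time the drive of the root has mean $\beta\bar u=\xi$ and variance at most $C/N$. The root therefore has mean at least $\bar u$ at all large times. Take Cesàro limit points along a common subsequence for the finitely many choices of terminal drives. By (2.4) and Remark 3.8, their mixture lies in $\mathcal G_{k+1}$. This proves the claim.

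Let $\mu_+$ be a weak limit point of these measures $\mu_k$ as $k\to\infty$. It is regular, and its root mean is $\bar u>0$. For a continuous $\varphi$ depending on finitely many sites, $\mu_k(\varphi\circ T)=\mu_k(\varphi)$ for large $k$. Since $T$ is continuous $\mu_+$-almost everywhere, $\mu_+$ is invariant. Its image under $u\mapsto-u$ is a regular invariant measure with root mean $-\bar u$. ∎
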